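\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\numberwithin{equation}{section}

\def\BA{{\mathbb A}}
\def\BE{{\mathbb E}}
\def\BF{{\mathbb F}}
\def\BG{{\mathbb G}}
\def\BN{{\mathbb N}}
\def\BS{{\mathbb S}}
\def\BZ{{\mathbb Z}}
\def\Bk{{\mathbf k}}
\def\CC{{\mathcal C}}
\def\CO{{\mathcal O}}
\def\CT{{\mathcal T}}
\def\CV{{\mathcal V}}
\def\Ga{{\mathfrak a}}
\def\Gb{{\mathfrak b}}
\def\Gg{{\mathfrak g}}
\def\Gn{{\mathfrak n}}
\def\Gr{{\mathfrak r}}
\def\Gu{{\mathfrak u}}
\def\MU{{\mathrm{MU}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Cohomology of small quantum groups]
{Finite generation of the cohomology of small quantum groups over cyclotomic integers}
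\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\zeta$ be a root of unity whose order is a power $p^r$ of an odd prime, with $p\ne3$ in type $G_2$.
We prove, in every Dynkin type, that Lusztig's small quantum group has finitely generated cohomology over $\BZ[\zeta]$ and over every Noetherian $\BZ[\zeta]$-algebra.
It follows that the integral cohomology has bounded torsion, and that its reduction at $p$ is $F$-isomorphic to the cohomology of the $r$-th Frobenius kernel.
The necessary classes are obtained by lifting the cochain algebra of the positive part of the quantum group to complex cobordism.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Friedlander and Suslin \cite{FS} proved that the cohomology ring of a finite group scheme over a field is finitely generated.
Van der Kallen \cite{vdK} extended this to finite flat group schemes over any Noetherian ring.
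Finite generation over a ring is the hypothesis on which the support theory of integral representations rests (see \cite{Lau}, \cite{BIKP}).
For Hopf algebras which are not cocommutative, finite generation over a field is a conjecture of Etingof and Ostrik \cite{EO}, and little is known over rings.

In this paper we treat the basic example, Lusztig's small quantum group over the ring of cyclotomic integers.

\subsection{}
Let $G$ be a split, simply-connected, simple group scheme over $\BZ$.
Let $p$ be an odd prime, with $p\ne3$ if $G$ is of type $G_2$.
Let $\zeta$ be a root of unity of order $\ell=p^r$ ($r\geqq1$), and set $\CO=\BZ[\zeta]$.
Lusztig \cite{L1} defined a Hopf algebra $\Gu$ which is free of finite rank over $\CO$.
Its generic fiber is the usual small quantum group.
Its fiber over $\CO/(\zeta-1)=\BF_p$ is the distribution algebra of the Frobenius kernel $G_r$.

Both of these fibers have finitely generated cohomology (see \cite{GK}, \cite{MPSW}, \cite{BNPP}, \cite{AAPW} for the first and \cite{FS} for the second).
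Such information does not formally imply finite generation over $\CO$.
For instance, the dg algebra $\BZ_p[x]\otimes\bigwedge(\eta)$ with $dx=px\eta$ has finitely generated cohomology on both fibers, while its integral cohomology has unbounded torsion.
One has to show that sufficiently many classes of $G_r$ lift to $\CO$.
The classes used in \cite{FS} have degrees $2,2p,\dots,2p^{r-1}$ and come from an embedding $G\subset GL_n$, which in general has no quantum counterpart.

Our main result is the following.

\begin{theorem}\label{thm:A}
Let $R$ be a commutative Noetherian $\CO$-algebra.
Then $H^*(\Gu_R,R)$ is a finitely generated $R$-algebra, and $H^*(\Gu_R,M)$ is a finitely generated module over it for every finitely generated $\Gu_R$-module $M$.
\end{theorem}

\subsection{}
Theorem \ref{thm:A} gives a precise relation between the two fibers.

\begin{theorem}\label{thm:B}
\begin{itemize}
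\item[(i)] The torsion subgroup of $H^*(\Gu,\CO)$ is annihilated by a single positive integer.
\item[(ii)] The homomorphism $H^*(\Gu,\CO)\otimes_\CO\BF_p\to H^*(G_r,\BF_p)$ is injective, and there exists $a$ such that its image contains the $p^a$-th power of every homogeneous element.
\end{itemize}
\end{theorem}

Thus $\Spec H^{\mathrm{ev}}(\Gu,\CO)$ is a scheme of finite type over $\CO$.
Its generic fiber is the nilpotent cone when $\ell$ exceeds the Coxeter number \cite{GK}.
By \cite{SFB} its fiber at $p$ is homeomorphic to the scheme of homomorphisms $\BG_{a(r)}\to G_{\BF_p}$.

\subsection{}
We construct the classes directly over $\BZ_p[\zeta]$, without using \cite{FS}.
The cochain complex of the positive part of Lusztig's quantum group is an $\BE_2$-algebra.
At $q=1$ in characteristic $p$ its deformations are controlled by the Hodge cohomology of the flag manifold, which lies in even degrees.
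From this we deduce that the $\BE_2$-algebra lifts from $\BZ_p[[q-1]]$ to a form of the complex cobordism spectrum $\MU$ (Theorem \ref{thm:lift}).
The obstructions to lifting Frobenius twists of $G$-modules are then cohomology classes of $\Gu$.
On root subalgebras they are computed by the Milnor operations on the homology of $\Omega^2S^3$.

The assumption on $\ell$ is used in an essential way.
We do not treat orders divisible by two different primes.

\subsection{}
Let us comment on earlier work.
Drupieski \cite{Dr} studied the cohomology of Frobenius--Lusztig kernels over fields.
Magland \cite{Ma} studied change of coefficients for the $\CO$-form $\Gu$, and obtained an isomorphism in most cases for fields containing a primitive $\ell$-th root of unity.
Such a field does not have characteristic $p$.
We know of no earlier finite generation theorem over $\CO$ for $r\geqq2$.

The filtration argument and the classes of degree two in Section \ref{sec:small} follow \cite{GK}, \cite{MPSW}, \cite{Dr}.
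The description of quantum groups by factorizable objects or $\BE_2$-algebras is due to Bezrukavnikov--Finkelberg--Schechtman, Lurie and Gaitsgory (see \cite{BFS}, \cite{Ga}).
The idea that such representation categories have forms over ring spectra is Lurie's.
The relation between self-extensions of Frobenius twists and Mac Lane cohomology goes back to \cite{FLS}.
The passage from $q=1$ in characteristic $p$ to roots of unity of $p$-power order by Nakayama's lemma is used in \cite{APW}, and in \cite{T} for the adjoint action of the quantized Borel subgroup.
Proposition \ref{prop:tangent} is an argument of this kind.

\subsection{}
Base change to a ring $R$ is indicated by a subscript, and $\BN$ includes $0$.
We set
\[
\BA=\BZ[q,q^{-1}],\qquad \Lambda=\BZ_p[[q-1]],\qquad \CO_p=\BZ_p[\zeta].
\]
We regard $\CO$ as an $\BA$-algebra by $q\mapsto\zeta$.
Then $\CO_p=\Lambda/(\Phi)$, where $\Phi$ is the $\ell$-th cyclotomic polynomial.
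In Sections \ref{sec:cochain}--\ref{sec:classes} we use the language of \cite{HA}.
There all tensor products are derived, $\BS$ is the sphere spectrum, and $\pi_{-n}=H^n$ for complexes.

\section{Small quantum groups}\label{sec:small}
\subsection{}
Let $\Delta$ be the root system of $G$, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$ ($i\in I$).
Let $Q\subset P$ be the root and weight lattices, and set $Q^+=\sum_i\BN\alpha_i$.
The invariant form is normalized by $(\alpha,\alpha)=2$ for short roots.

Let $U$ be Lusztig's $\BA$-form of the quantized enveloping algebra, and let $U^+$ be the subalgebra generated by the divided powers $E_i^{(n)}$.
Integrable modules are always of type 1.
The braid operators $T_i$ act on $U$.
They also act functorially on integrable $U_R$-modules, and $T_i(um)=T_i(u)T_i(m)$ (see \cite[Chapters 37, 41]{L2}).

Fix a reduced expression $s_{i_1}\cdots s_{i_m}$ of the longest element of the Weyl group, and set
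\[
\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},\quad
E_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k}),\quad
E_{-\beta_k}=T_{i_1}\cdots T_{i_k}(E_{i_k}).
\]
The element $E_{-\beta_k}$ is the usual negative root vector up to a sign and a group-like factor.
For every $\beta\in\Delta$ we thus have $E_\beta=T_\beta(E_{i(\beta)})$, where $i(\beta)\in I$ and $T_\beta$ is a product of braid operators.

\subsection{}
Let $\Gu$ be Lusztig's finite Hopf subalgebra of $U_\CO$ (\cite[\S8]{L1}), taken modulo the central elements $K_i^\ell-1$.
Its Cartan part is spanned by orthogonal idempotents $1_\lambda$ ($\lambda\in P/\ell P$).
For $a\in\BN^\Delta$ let $E^{(a)}$ be the ordered product of the $E_\beta^{(a_\beta)}$.
Then $\Gu$ has the $\CO$-basis
\[
E^{(a)}1_\lambda\qquad(0\leqq a_\beta<\ell,\ \lambda\in P/\ell P).
\]
For $\beta\in\Delta$ the elements $E_\beta^{(n)}$ ($0\leqq n<\ell$) span a subalgebra $\Gr_\beta$.
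We identify it with $\Gr_{\alpha_{i(\beta)}}$ by $T_\beta$.
These algebras are graded by $Q$.
We say that a cochain has weight $\nu$ if it vanishes on the tensors of total weight different from $\nu$.

Let $F$ be a field which is an $\CO$-algebra.
If its characteristic is not $p$, then $\Gr_{\beta,F}=F[E_\beta]/(E_\beta^\ell)$.
In this case $H^*(\Gr_{\beta,F},F)$ is finite over the subalgebra generated by any non-zero class of degree two.
For $F=\BF_p$ the algebra $\Gr_{\beta,F}$ is the distribution algebra of $\BG_{a(r)}$.
By \cite[I.4.27]{J} we have
\begin{equation}\label{eq:Ga}
H^*(\BG_a,\BF_p)=\textstyle\bigwedge(a_0,a_1,\dots)\otimes\BF_p[b_1,b_2,\dots],
\end{equation}
where $a_s$ and $b_s$ have degrees $1$ and $2$ respectively, and both have weight $p^s$.
The ring $H^*(\BG_{a(r)},\BF_p)$ is the quotient of \eqref{eq:Ga} by the $a_s$ ($s\geqq r$) and the $b_s$ ($s>r$).

\subsection{}
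For $a\in\BN^\Delta$ set
\[
d(a)=\Bigl(\sum_\beta a_\beta|\hgt\beta|,\ a_{\beta_1},\dots,a_{\beta_m},\ a_{-\beta_1},\dots,a_{-\beta_m}\Bigr).
\]
We order these vectors lexicographically.
By the Levendorskii--Soibelman relations, giving $E^{(a)}1_\lambda$ the degree $d(a)$ defines an algebra filtration of $\Gu$ (see \cite[1.7]{DK}).
The associated graded algebra is the smash product of the Cartan part with an algebra $\Ga$.
Here $\Ga$ is the tensor product of the $\Gr_\beta$, in which different factors commute up to a bicharacter with values in the powers of $\zeta$.
We denote the standard basis of $\BZ^\Delta$ by $\{e_\beta\}$.

\begin{lemma}\label{lem:extremal}
If $\sum_\gamma a_\gamma\gamma=\ell\beta$ and $a\ne\ell e_\beta$, then $d(a)>d(\ell e_\beta)$.
\end{lemma}
\begin{proof}
We treat $\beta=\beta_k$, the negative case being the same.
The first entry of $d(a)$ is at least $\ell\hgt\beta$, with equality only if $a$ is supported on positive roots.
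Assume that equality holds.
If $a_{\beta_j}\ne0$ for some $j<k$, we are done.
Otherwise apply $s_{i_{k-1}}\cdots s_{i_1}$.
It keeps the $\beta_j$ ($j\geqq k$) positive and sends $\beta_k$ to a simple root.
This forces $a=\ell e_\beta$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $F$ be a field which is an $\CO$-algebra.
Let $\Xi\subset H^*(\Gu_F,F)$ be a finite set of classes of positive even degrees $\leqq2\ell$.
Assume that for every $\beta\in\Delta$ the ring $H^*(\Gr_{\beta,F},F)$ is finite over the subalgebra generated by the restrictions of the elements of $\Xi$ of weight $\ell\beta$.
Then $H^*(\Gu_F,M)$ is a finitely generated $F[\Xi]$-module for every finite-dimensional $M$.
\end{proposition}
\begin{proof}
Choose a linear form on $\BZ^\Delta$ with positive integer coefficients which orders the finite set $\{a\mid a_\beta\leqq2\ell^2\}$ in the same way as $d$.
It defines an $\BN$-filtration of $\Gu_F$ with the same associated graded algebra.

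Since the Cartan part is separable, we may compute cohomology by the normalized bar complex relative to it.
Filter this complex by the subcomplexes of cochains vanishing on the tensors of total degree $<s$.
The filtration is finite in each cohomological degree and is compatible with products.
The first term of the spectral sequence is
\[
\bigoplus_{\nu\in Q}H^*(\Ga_F,F)_\nu\otimes1_\nu M,
\]
which is a direct summand of $H^*(\Ga_F,F)\otimes M$.
The ring $H^*(\Ga_F,F)$ is a twisted tensor product of the rings $H^*(\Gr_{\beta,F},F)$ (see \cite{BO}).

Let $\xi\in\Xi$ have weight $\ell\beta$.
By Lemma \ref{lem:extremal}, the part of lowest possible filtration degree of a cocycle of this weight is its restriction to $\Gr_{\beta,F}$.
Hence the restriction of $\xi$, regarded as an element of $H^*(\Ga_F,F)$, is a permanent cycle represented by $\xi$.
These restrictions have even degrees and weights in $\ell Q$.
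So they commute with each other and preserve the above summand.
By assumption the first term is a Noetherian module over the ring which they generate.
The same is then true of the limit term, and lifts of its generators generate $H^*(\Gu_F,M)$ over $F[\Xi]$.
\end{proof}

\subsection{}
Away from $p$ the required classes are well known.

\begin{lemma}\label{lem:away}
For every $\beta\in\Delta$ there exists $\xi_\beta\in H^2(\Gu,\CO)$ of weight $\ell\beta$ whose image in $H^2(\Gr_{\beta,F},F)$ is non-zero for every residue field $F$ of $\CO[1/p]$.
\end{lemma}
\begin{proof}
Set $R=\CO[1/p]$ and $q_\gamma=q^{(\gamma,\gamma)/2}$.
The ordered monomials in the $(q_\gamma-q_\gamma^{-1})E_\gamma$ and the $K_i^{\pm1}$ form a basis of an $\BA$-algebra, the De Concini--Procesi form (see \cite[\S12]{DP}, \cite[\S5]{HL}).
Let $\tilde U$ be its base change to $R$ modulo the $K_i^\ell-1$.
The elements $q_\gamma^n-q_\gamma^{-n}$ ($0<n<\ell$) are invertible in $R$, and the $E_\gamma^\ell$ are central in $\tilde U$ by \cite[3.1]{DK}.
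Hence for the ideal $\mathfrak z=\sum_\gamma E_\gamma^\ell\tilde U$ we have
\[
\tilde U/\mathfrak z=\Gu_R,\qquad \mathfrak z/\mathfrak z^2=\bigoplus_\gamma E_\gamma^\ell\,\Gu_R.
\]
Push out the square-zero extension $\tilde U/\mathfrak z^2$ along the counit of the summand with $\gamma=\beta$.
This gives a class in $H^2(\Gu_R,R)$ of weight $\ell\beta$.
Its restriction to $\Gr_{\beta,F}$ is the class of the non-split extension $F[E_\beta]/(E_\beta^{\ell+1})$.
A multiple of it by a power of $p$ is defined over $\CO$.
\end{proof}

\subsection{}\label{subsec:L}
Fix $i\in I$.
Take the Weyl module of $G$ over $\CO_p$ with lowest weight $-\varpi_i$.
Let $L_i$ be its pull-back by the quantum Frobenius homomorphism (\cite[\S8]{L1}).
It is an integrable $U_{\CO_p}$-module, free over $\CO_p$, on which $\Gu_{\CO_p}$ acts by the counit.
Its weight spaces of weights $-\ell\varpi_i$ and $-\ell\varpi_i+\ell\alpha_i$ have rank one, with bases $v_0$ and $v_1=E_i^{(\ell)}v_0$.
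Let $v_1^*$ be the weight functional dual to $v_1$.

Let $c\in\Ext^n(L_i,L_i)$ be a class in the category of integrable modules.
Its restriction to $\Gu_{\CO_p}$ lies in $H^n(\Gu_{\CO_p},\CO_p)\otimes\mathrm{End}(L_i)$, so it has matrix coefficients.
We denote by
\[
\langle c\rangle\in H^n(\BG_{a(r)},\BF_p)
\]
the matrix coefficient $\langle v_1^*,cv_0\rangle$, restricted to $\Gr_{\alpha_i}$ and reduced modulo $\zeta-1$.
It has weight $\ell$.

\begin{lemma}\label{lem:transport}
For every $\beta\in\Delta$ with $i(\beta)=i$ there exists a class in $H^n(\Gu,\CO)$ of weight $\ell\beta$ whose image in $H^n(\Gr_{\beta,\BF_p},\BF_p)$ is $\langle c\rangle$.
\end{lemma}
\begin{proof}
The operator $T_\beta$ is an isomorphism between the functors restricting integrable modules to $\Gr_{\alpha_i}$ and to $\Gr_\beta$.
Apply it to a Yoneda extension representing $c$.
We see that the restriction of $\langle v_1^*\circ T_\beta^{-1},cT_\beta v_0\rangle$ to $\Gr_\beta$ equals the restriction of $\langle v_1^*,cv_0\rangle$ to $\Gr_{\alpha_i}$.
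Taking the component of weight $\ell\beta$ we obtain the required class over $\CO_p$.
Since $H^n(\Gu_{\CO_p},\CO_p)=H^n(\Gu,\CO)\otimes_\CO\CO_p$, it is congruent modulo $\zeta-1$ to a class of the same weight over $\CO$.
\end{proof}

\section{Cochain algebras}\label{sec:cochain}
\subsection{}
Let $\BS[q^{\pm1}]$ be the spherical group ring of $\BZ$, and let $R$ be a connective $\BE_\infty$-algebra over it.
The bilinear form $-(\ ,\ )$ defines a class in $H^4(K(Q,2),\BZ)$, hence a double loop map $Q\to K(\BZ,2)$.
The unit $q$ defines an infinite loop map $K(\BZ,2)\to B^2GL_1(R)$.
Their composite is an $\BE_2$-monoidal family of invertible $R$-linear categories indexed by $Q$.
Let $\CV_R$ be its colimit.
This is an $\BE_2$-monoidal $R$-linear category (see \cite{AB} for this Thom construction), and its formation commutes with base change.

The underlying category of $\CV_R$ is that of $Q$-graded $R$-modules.
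We write $R(\nu)$ for $R$ placed in degree $\nu$, and $V_\nu$ for the component of $V$ in degree $-\nu$.
For discrete $R$ we obtain the derived category of graded modules, with braiding $q^{-(\mu,\nu)}$ on $R(\mu)\otimes R(\nu)$.
If $\BS[q^{\pm1}]\to R$ factors through the augmentation $q\mapsto1$, we obtain the usual symmetric monoidal category of graded modules.

\subsection{}
Let $R$ be discrete.
Consider the exact category of $Q$-graded $U_R^+$-modules which are finitely generated and projective over $R$.
Let $\CC_R$ be the ind-completion of its bounded derived category.
It is generated by the trivial modules $R(\nu)$.

The twisted comultiplication of \cite[1.2]{L2} makes $\CC_R$ monoidal.
For a module $M$, the map $R(\nu)\otimes M\to M\otimes R(\nu)$ which multiplies vectors of weight $\mu$ by $q^{-(\nu,\mu)}$ is $U_R^+$-linear.
Hence the functor $\CV_R\to\CC_R$ of trivial modules is central.
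It follows that the internal endomorphism object $C_R\in\CV_R$ of the unit of $\CC_R$ is an $\BE_2$-algebra, and that
\begin{equation}\label{eq:Morita}
\CC_R\simeq\mathrm{RMod}_{C_R}(\CV_R)
\end{equation}
(see \cite[4.8.5, 5.1.2]{HA} and \cite{Ga}).

The component $(C_R)_\nu=R\Hom(R(0),R(\nu))$ is the part of weight $\nu$ of the normalized bar cochain complex of $U_R^+$.
It is perfect, it vanishes unless $\nu\in Q^+$, and it equals $R$ for $\nu=0$.
In particular $C_R$ and \eqref{eq:Morita} commute with base change.

Let $B\subset G_{\BF_p}$ be the positive Borel subgroup and $N$ its unipotent radical.
For $R=\BF_p$ and $q=1$ all the above categories are symmetric monoidal.
In this case $C_{\BF_p}$ is the graded $\BE_\infty$-algebra $R\Gamma(N,\BF_p)$.

\subsection{}
We recall the deformation theory which we need.
Let $X(R)$ be the space of $\BE_2$-algebras $A$ in $\CV_R$ such that $A_0=R$, each $A_\nu$ is perfect, and $A_\nu=0$ for $\nu\notin Q^+$.
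The formation of the category of perfect modules commutes with fiber products of connective rings along maps which are surjective on $\pi_0$.
It also commutes with limits of Postnikov towers (see \cite[16.2, 19.2]{SAG}).
Each $\nu\in Q^+$ has only finitely many decompositions in $Q^+$, so $X$ has the same two properties.

For $A\in X(R)$ and a connective $R$-module $M$, let $\CT(A,M)$ be the spectrum of graded $\BE_2$-derivations $A\to A\otimes_RM$.
If $M$ is a module over an $R$-algebra $R''$, then $\CT(A,M)=\CT(A\otimes_RR'',M)$.
The space $\Omega^\infty\CT(A,M)$ is the automorphism space of the trivial deformation of $A$ over $R\oplus M$.
By the first property of $X$, the fiber of $X(R\oplus M[1])\to X(R)$ over $A$ is therefore $\Omega^{\infty-2}\CT(A,M)$.
A square-zero extension of $R$ by $M$ is a fiber product $R\times_{R\oplus M[1]}R$.
Hence we have the following.

\begin{lemma}\label{lem:obs}
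Let $R'$ be a square-zero extension of $R$ by $M$ over $\BS[q^{\pm1}]$.
There is a natural class in $\pi_{-2}\CT(A,M)$ which vanishes if and only if $A$ lifts to $X(R')$.
When it vanishes, the equivalence classes of lifts form a torsor under $\pi_{-1}\CT(A,M)$.
\end{lemma}

\subsection{}
We first compute these groups at $q=1$.

\begin{proposition}\label{prop:classical}
\begin{itemize}
\item[(i)] The derived $\BE_2$-indecomposables of $C_{\BF_p}$ have finite total dimension.
\item[(ii)] We have $\pi_n\CT(C_{\BF_p},\BF_p)=0$ for odd $n$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $k=\BF_p$ and $C=C_k$.
Let $\Gg\supset\Gb\supset\Gn$ be the Lie algebras of $G_k\supset B\supset N$.
The Eilenberg--Moore comparisons below are equivalences, because all algebras are connected with respect to the $Q^+$-grading and are finite in each weight.

(i) We have $k\otimes_Ck=k[N]$.
So the double bar construction of $C$ is
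\[
Z=k\otimes_{k[N]}k,\qquad \pi_jZ=\textstyle\bigwedge^j\Gn^*.
\]
The reduced double bar construction is the double suspension of the derived indecomposables (see \cite{BM}, \cite{Fr}).
This proves (i).

(ii) By \cite[Theorem 1.1]{Fr} we have a fiber sequence
\begin{equation}\label{eq:Francis}
\CT(C,k)[-2]\longrightarrow HH_{\BE_2}(C)_0\longrightarrow C_0=k.
\end{equation}
The middle term is the weight zero part of the $\BE_2$-Hochschild cohomology, and the second map is split by the unit.
Since $C$ is commutative, we have
\[
HH_{\BE_2}(C)=R\Hom_{S^1\otimes C}(C,C)=R\Hom_C(C\otimes_{S^1\otimes C}C,\,C).
\]
Here $S^1\otimes C=C\otimes_{C\otimes C}C=R\Gamma(N,k[N])$, where $N$ acts on itself by conjugation.
Hence $C\otimes_{S^1\otimes C}C$ corresponds under \eqref{eq:Morita} to the complex $Z$ with the conjugation action of $B$.
It follows that $HH_{\BE_2}(C)_0=R\Hom_B(Z,k)$.
This complex has a finite filtration with subquotients $R\Gamma(B,\bigwedge^j\Gn)[-j]$.

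By our assumption on $p$, the ratio of the squared root lengths is invertible in $k$.
So the normalized invariant form gives $\Gn\cong(\Gg/\Gb)^*$ as $B$-modules.
The group $H^s(G_k/B,\Omega^j)$ vanishes for $s\ne j$ and is a trivial $G_k$-module for $s=j$ (\cite[II.6.18]{J}).
Since $H^{>0}(G_k,k)=0$, we obtain $H^s(B,\bigwedge^j\Gn)=0$ for $s\ne j$.
Thus the $j$-th subquotient is concentrated in degree $2j$, and (ii) follows from \eqref{eq:Francis}.
\end{proof}

\begin{proposition}\label{prop:tangent}
There exists a finite direct sum $\CT$ of even shifts of $\Lambda$ such that $\CT(C_\Lambda,M)\simeq\CT\otimes_\Lambda M$ naturally in $M$.
\end{proposition}
\begin{proof}
Enumerate $Q^+\setminus\{0\}$ by increasing height.
We build $C_\Lambda$ from the unit algebra by attaching cells in this order.
Suppose that $A\to C_\Lambda$ has been constructed and is an equivalence in the weights preceding $\nu$.
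Let $W_\nu$ be the cofiber of $A_\nu\to(C_\Lambda)_\nu$.
We replace $A$ by the pushout of $\BE_2$-algebras which cones off the map $W_\nu[-1]\to A_\nu$.
This makes the map an equivalence in weight $\nu$ and does not change the preceding weights.

The unordered configuration spaces of the plane have the homotopy type of finite complexes.
So all the $W_\nu$ are perfect $\Lambda$-modules, by induction.
The construction commutes with base change, and $W_\nu\otimes_\Lambda\BF_p$ is the part of weight $\nu$ of the derived indecomposables of $C_{\BF_p}$.
By Proposition \ref{prop:classical} (i) and Nakayama's lemma, only finitely many $W_\nu$ are non-zero.

Hence $\CT(C_\Lambda,M)$ has a finite filtration with subquotients
$R\Hom_\Lambda(W_\nu,(C_\Lambda)_\nu\otimes_\Lambda M)$.
It follows that $\CT=\CT(C_\Lambda,\Lambda)$ is perfect and that $\CT(C_\Lambda,M)\simeq\CT\otimes_\Lambda M$.
By Proposition \ref{prop:classical} (ii), $\CT\otimes_\Lambda\BF_p$ is concentrated in even degrees.
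So the minimal free complex representing $\CT$ over the local ring $\Lambda$ has only even terms.
\end{proof}

\section{Lifting to complex cobordism}
\subsection{}
Let $\BS_\Lambda$ be the $(p,q-1)$-adic completion of $\BS[q^{\pm1}]$, and set $\Bk=\MU\otimes\BS_\Lambda$.
We have $\pi_*\BS_\Lambda=\pi_*\BS\otimes\Lambda$.
Hence
\[
\pi_*\Bk=\Lambda[x_1,x_2,\dots],\qquad\deg x_n=2n.
\]
Since $\pi_n\BS$ is finite for $n>0$, we have $\BS_\Lambda[1/p]=\Lambda[1/p]$.
Therefore $\Bk[1/p]$ is an $\BE_\infty$-algebra over $\Lambda[1/p]$, compatibly with the maps from $\BS[q^{\pm1}]$.

\begin{theorem}\label{thm:lift}
There exists $\tilde C\in X(\Bk)$ such that $\tilde C\otimes_\Bk\Lambda\simeq C_\Lambda$.
\end{theorem}
\begin{proof}
Set $R_n=\tau_{\leqq2n}\Bk$, so that $R_0=\Lambda$.
For $n\geqq1$ the ring $R_n$ is a square-zero extension of $R_{n-1}$ by $M_n[2n]$, where $M_n=\pi_{2n}\Bk$ is a free $\Lambda$-module (\cite[7.4.1]{HA}).
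It suffices to lift $C_\Lambda$ successively along this tower.

Let $A\in X(R_{n-1})$ be a lift of $C_\Lambda$.
By Lemma \ref{lem:obs} and Proposition \ref{prop:tangent}, the obstruction to lifting $A$ to $R_n$ is an element
\[
o\in\pi_{-2-2n}\CT\otimes_\Lambda M_n.
\]
This is a free $\Lambda$-module.
So it is enough to show that $o$ vanishes after inverting $p$.

Apply Lemma \ref{lem:obs} to the tower $R_j[1/p]$.
Since $\pi_{-1-2j}\CT=0$ for every $j$, any two lifts of $C_{\Lambda[1/p]}$ to $R_{n-1}[1/p]$ are equivalent.
Hence
\[
A[1/p]\simeq C_{\Lambda[1/p]}\otimes_{\Lambda[1/p]}R_{n-1}[1/p].
\]
The right side lifts to $R_n[1/p]$, namely to $C_{\Lambda[1/p]}\otimes_{\Lambda[1/p]}R_n[1/p]$.
Thus $o=0$.
\end{proof}

\subsection{}\label{subsec:cat}
We fix $\tilde C$ and set $\tilde\CC=\mathrm{RMod}_{\tilde C}(\CV_\Bk)$.
This is a $\Bk$-linear category.
By \eqref{eq:Morita}, the category of $\CO_p$-modules in $\tilde\CC$ is $\CC_{\CO_p}$.
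The object $\CO_p(\nu)$ is the base change of the compact object $\tilde C(\nu)=\Bk(\nu)\otimes\tilde C$.
The mapping spectrum from $\tilde C(0)$ to $\tilde C(\nu)$ is $\tilde C_\nu$.

\section{Construction of cohomology classes}\label{sec:classes}
\subsection{}
The aim of this section is to prove the following.

\begin{proposition}\label{prop:classes}
Let $i\in I$ and $0\leqq j<r$.
There exists $c\in\Ext^{2p^j}(L_i,L_i)$ in the category of integrable $U_{\CO_p}$-modules such that $\langle c\rangle$ is a non-zero multiple of $b_{r-j}^{p^j}$.
\end{proposition}

\subsection{}
Let $J$ be the fiber of the multiplication $\CO_p\otimes_\Bk\CO_p\to\CO_p$.
Let $\partial:\CO_p\to J$ be the $\Bk$-linear map induced by the difference of the two inclusions $\CO_p\to\CO_p\otimes_\Bk\CO_p$.
For a map of bimodules $\theta:J\to\CO_p[n-1]$ we set
\[
D_\theta=\theta\circ\partial:\CO_p\to\CO_p[n-1].
\]
This map is $\Bk$-linear, so it acts on $\pi_*(Y\otimes_\Bk\CO_p)$ for every $\Bk$-module $Y$.

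We also have the map of bimodules $\CO_p\to J[1]\to\CO_p[n]$.
Tensoring with it gives morphisms $c^\theta_L:L\to L[n]$, natural in $L\in\CC_{\CO_p}$.

\begin{lemma}\label{lem:two-step}
Let $0\to\CO_p(\nu)\to L\to\CO_p(0)\to0$ be an extension with class $y\in\pi_{-1}(\tilde C_\nu\otimes_\Bk\CO_p)$.
Then $c_L^\theta$ is, up to sign, the composite
\[
L\longrightarrow\CO_p(0)\xrightarrow{D_\theta(y)}\CO_p(\nu)[n]\longrightarrow L[n].
\]
\end{lemma}
\begin{proof}
Set $Y_0=\CO_p(0)$ and $Y_1=\CO_p(\nu)$.
Write $Y_a=\tilde Y_a\otimes_\Bk\CO_p$ as in \ref{subsec:cat}.
We have
\[
Y_a\otimes_{\CO_p}(\CO_p\otimes_\Bk\CO_p)=\tilde Y_a\otimes_\Bk\CO_p\otimes_\Bk\CO_p.
\]
Inserting the unit in the middle factor splits this object as $Y_a\oplus(Y_a\otimes_{\CO_p}J)$.

Regard $y$ as a map $\tilde Y_0\to\tilde Y_1\otimes_\Bk\CO_p[1]$.
The section for $Y_0$ followed by $y\otimes1$ places the coefficient of $y$ in the middle factor.
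The map $y$ followed by the section for $Y_1$ places it in the last factor.
So, with respect to the splittings, $y\otimes1$ is a triangular matrix.
Its diagonal entries are $y$ and $y\otimes J$, and its off-diagonal entry is $\pm\partial(y):Y_0\to Y_1\otimes_{\CO_p}J[1]$.

Taking fibers, we see that the boundary map $L\to L\otimes_{\CO_p}J[1]$ is, up to sign,
\[
L\longrightarrow Y_0\xrightarrow{\partial(y)}Y_1\otimes_{\CO_p}J[1]\longrightarrow L\otimes_{\CO_p}J[1].
\]
It remains to compose with $\theta$.
\end{proof}

\subsection{}
We now choose $\theta$.
Set $\MU_p=\MU\otimes\BS^\wedge_p$.
The augmentation $q\mapsto1$ gives $\Bk\to\MU_p$, which is compatible with the reduction $\rho:\CO_p\to\BF_p$.
Let $Q_j$ be the Milnor operation of degree $2p^j-1$.

\begin{lemma}\label{lem:theta}
Let $n=2p^j$ with $j\geqq0$.
There exist an $\MU_p$-linear map $\bar D:\BF_p\to\BF_p[n-1]$ and a map of bimodules $\theta:J\to\CO_p[n-1]$ with the following properties.
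\begin{itemize}
\item[(i)] As a map of spectra, $\bar D$ is $\pm Q_j$.
\item[(ii)] The $\Bk$-linear maps $\rho\circ D_\theta$ and $\bar D\circ\rho$ are homotopic.
\end{itemize}
\end{lemma}
\begin{proof}
The sequence $\Phi,x_1,x_2,\dots$ is regular in $\pi_*\Bk$.
By the K\"unneth spectral sequence,
\[
\Gamma=\pi_*(\CO_p\otimes_\Bk\CO_p)
\]
is an exterior algebra over $\CO_p$ with one generator in each positive odd degree.
In the same way
\[
\bar\Gamma=\pi_*(\BF_p\otimes_{\MU_p}\BF_p)=\pi_*(\BF_p\otimes_{\MU}\BF_p)
\]
is such an exterior algebra over $\BF_p$.

Let $\mathcal A_*$ be the dual Steenrod algebra, with exterior generators $\tau_0,\tau_1,\dots$.
We recall why the image of $\tau_j$ in $\bar\Gamma$ is indecomposable.
The polynomial ring $H_*(\MU;\BF_p)$ has one generator in each positive even degree, and it maps onto the polynomial part of $\mathcal A_*$.
So the spectral sequence
\[
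\Tor^{H_*(\MU;\BF_p)}(\mathcal A_*,\BF_p)\Longrightarrow\bar\Gamma
\]
starts with an exterior algebra on the $\tau_j$ and on one generator in each remaining positive odd degree.
It collapses by comparison of dimensions, and the claim follows.

Choose a functional $\varphi$ on $\bar\Gamma_{n-1}$ which vanishes on decomposable elements and sends $\tau_j$ to $1$.
By adjunction it defines an $\MU_p$-linear map $\bar D$.
The underlying map of spectra corresponds to the pull-back of $\varphi$ to $\mathcal A_*$.
This is $\pm Q_j$, so (i) holds.

Let $\Gamma^+=\pi_*J$ be the augmentation ideal of $\Gamma$.
The composite of $\varphi$ with $\Gamma\to\bar\Gamma$ factors through the free $\CO_p$-module $\Gamma^+/(\Gamma^+)^2$.
So it lifts to a $\Gamma$-linear map $\tilde\varphi:\Gamma^+\to\CO_p$.
The algebra $\Ext_\Gamma(\CO_p,\CO_p)$ is polynomial on generators of even total degree.
Hence $\Ext_\Gamma(\Gamma^+,\CO_p)$ lies in odd total degrees.
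The universal coefficient spectral sequence for bimodule maps from $J$ to $\CO_p$ therefore collapses, and $\tilde\varphi$ is induced by some $\theta$.

Finally, homotopy classes of $\Bk$-linear maps $\CO_p\to\BF_p[n-1]$ correspond to $\CO_p$-linear maps $\Gamma_{n-1}\to\BF_p$.
After adjusting the sign of $\theta$, both maps in (ii) correspond to $\rho\circ\tilde\varphi$.
\end{proof}

\subsection{}
Set $C'=\tilde C\otimes_\Bk\MU_p$.
It is an $\BE_2$-algebra in the usual category of graded $\MU_p$-modules.
The map $\bar D$ acts on
\[
\pi_{-*}(C'\otimes_{\MU_p}\BF_p)=H^*(N,\BF_p).
\]
The quotient $N\to\BG_a$ attached to $\alpha_i$ identifies \eqref{eq:Ga} with the part of this ring of weights in $\BN\alpha_i$.

\begin{lemma}\label{lem:Milnor}
For $0\leqq j<r$ the element $\bar D(a_r)$ is a non-zero multiple of $b_{r-j}^{p^j}$.
\end{lemma}
\begin{proof}
The perfect $\MU_p$-module $C'_{\alpha_i}$ reduces to $\BF_p[-1]$, so it is $\MU_p[-1]$.
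Let $Y$ be the free $\BE_2$-algebra in graded spectra on $\BS[-1]$ in weight $\alpha_i$.
A generator of $C'_{\alpha_i}$ gives a map $Y\otimes\MU_p\to C'$ of $\BE_2$-algebras.
Its reduction is a map
\[
f:Y\otimes\BF_p\longrightarrow R\Gamma(\BG_a,\BF_p).
\]
On homotopy groups $f$ intertwines $\pm Q_j$ with $\bar D$.

The bar construction of the source of $f$ is the free associative algebra on one generator of degree zero (\cite[5.2.3]{HA}).
That of the target is the polynomial ring $\BF_p[\BG_a]$, and $f$ matches the generators.
Both algebras are connected with respect to the weight, so $f$ is an equivalence.

Let $\eta_s$ be the permutation bundle on the space of $s$ unordered distinct points in the plane.
The part of $Y$ of weight $s\alpha_i$ is the Thom spectrum of $-\eta_s$.
The $s$-th Snaith summand of $\Omega^2S^3$ is the Thom spectrum of $\eta_s$.
The difference $2\eta_s$ is a complex bundle.
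So the Thom isomorphisms give a ring isomorphism $H_*(Y;\BF_p)\cong H_*(\Omega^2S^3;\BF_p)$, which shifts degrees by twice the weight and commutes with $Q_j$.

By \cite{C} (see also \cite{Ra}) we have
\[
H_*(\Omega^2S^3;\BF_p)=\textstyle\bigwedge(u_0,u_1,\dots)\otimes\BF_p[w_1,w_2,\dots],
\]
where $u_s$ and $w_s$ have weight $p^s$ and degrees $2p^s-1$ and $2p^s-2$.
Moreover, by the Nishida relations, $Q_ju_s$ is a non-zero multiple of $w_{s-j}^{p^j}$ for $j<s$.
The parts of \eqref{eq:Ga} of weight $p^s$ and degrees $1$ and $2$ are spanned by $a_s$ and $b_s$.
Hence $f$ sends $u_s$ and $w_s$ to non-zero multiples of $a_s$ and $b_s$.
The assertion follows.
\end{proof}

\subsection{}
We can now prove Proposition \ref{prop:classes}.
Set $n=2p^j$, and take $\theta$ as in Lemma \ref{lem:theta}.
Shift the grading of $L_i$ so that $v_0$ has weight zero, and regard $L_i$ as an object of $\CC_{\CO_p}$.
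Then $c^\theta_{L_i}$ defines an element of $\Ext^n(L_i,L_i)$ in the category of integrable modules over the quantized Borel subalgebra.

We use Kempf's vanishing theorem and the tensor identity for quantum groups over $\BZ[q]_{(p,q-1)}$-algebras (\cite[\S\S2, 5]{APW}).
They show that the derived induction of $L_i$ from the Borel subalgebra to $U_{\CO_p}$ is $L_i$ itself.
By Frobenius reciprocity, $c^\theta_{L_i}$ is therefore the restriction of a class $c$ in the category of integrable $U_{\CO_p}$-modules.

The sum of the weight spaces of $L_i$ other than those of $v_0$ and $v_1$ is a $U^+_{\CO_p}$-submodule.
The quotient $L$ is an extension of $\CO_p(0)$ by $\CO_p(\ell\alpha_i)$.
Let $y$ be its class.
Since $E_i^{(\ell)}v_0=v_1$, the extension does not split modulo $\zeta-1$.
Hence $\rho(y)$ is a non-zero multiple of $a_r$.

By the naturality of $c^\theta$, the matrix coefficient $\langle v_1^*,cv_0\rangle$ on $\Gr_{\alpha_i}$ can be computed from $c^\theta_L$.
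By Lemma \ref{lem:two-step} it is the restriction of $\pm D_\theta(y)$.
By Lemma \ref{lem:theta} we have $\rho(D_\theta(y))=\bar D(\rho(y))$.
This is a non-zero multiple of $b_{r-j}^{p^j}$ by Lemma \ref{lem:Milnor}.
Proposition \ref{prop:classes} is proved.

\section{Main result}
\subsection{}
Let $\beta\in\Delta$ and $0\leqq j<r$.
By Proposition \ref{prop:classes} and Lemma \ref{lem:transport} there is a class
\[
\xi_{\beta,j}\in H^{2p^j}(\Gu,\CO)
\]
of weight $\ell\beta$ whose image in $H^*(\Gr_{\beta,\BF_p},\BF_p)$ is a non-zero multiple of $b_{r-j}^{p^j}$.
Let $\Xi=\{\xi_1,\dots,\xi_t\}$ consist of these classes together with the classes $\xi_\beta$ of Lemma \ref{lem:away}.
They commute with each other, since $\Gu$ is a Hopf algebra.
Theorem \ref{thm:A} follows from the next statement.

\begin{theorem}\label{thm:main}
Let $R$ be a commutative Noetherian $\CO$-algebra, and let $M$ be a finitely generated $\Gu_R$-module.
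Then $H^*(\Gu_R,M)$ is a finitely generated $R[\Xi]$-module.
\end{theorem}

\subsection{}
We first assume that $R=F$ is the residue field of a maximal ideal of $\CO$.
It suffices to check the hypothesis of Proposition \ref{prop:criterion}.
If the characteristic of $F$ is not $p$, it holds by Lemma \ref{lem:away}.
Otherwise $F=\BF_p$, and it holds because $H^*(\BG_{a(r)},\BF_p)$ is finite over $\BF_p[b_r,b_{r-1}^p,\dots,b_1^{p^{r-1}}]$.

\subsection{}
We now treat general $R$.
The ring $H^{\mathrm{ev}}(\Gu,\CO)$ acts centrally on the derived category of $\Gu$-modules, by tensoring on the left.
Set $K_0=\CO$, and let $K_s$ be the cone of $\xi_s$ acting on $K_{s-1}$ ($1\leqq s\leqq t$).
Each $K_s$ is represented by a bounded complex of $\Gu$-modules which are finitely generated and projective over $\CO$.

We claim that $K_t$ is a perfect complex of $\Gu$-modules.
Let $F$ be the residue field of a maximal ideal of $\CO$, and let $S$ be a simple $\Gu_F$-module.
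By the case already proved and the long exact sequences, $\Ext^*_{\Gu_F}(K_{t,F},S)$ is finitely generated over $F[\Xi]$.
Each $\xi_s$ acts nilpotently on it, so it is finite-dimensional.
Hence $K_{t,F}$ has finite projective dimension.

Resolve $K_t$ by finitely generated projective $\Gu$-modules.
Let $\Omega$ be a syzygy in a degree below the range of $K_t$.
It is projective over $\CO$, and $\Omega_F$ has finite projective dimension over $\Gu_F$.
The finite-dimensional Hopf algebra $\Gu_F$ is self-injective, so $\Omega_F$ is projective.
As this holds for every $F$, the $\Gu$-module $\Omega$ is projective.
The claim is proved.

Set $Y_s=\Ext^*_{\Gu_R}(K_{s,R},M)$.
These graded $R[\Xi]$-modules are bounded below.
By the claim, $Y_t$ is finitely generated over $R$.
The long exact sequence embeds $Y_{s-1}/\xi_sY_{s-1}$ into a shift of $Y_s$.
Since $R[\Xi]$ is Noetherian and $\xi_s$ has positive degree, finite generation of $Y_s$ implies that of $Y_{s-1}$.
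Hence $Y_0=H^*(\Gu_R,M)$ is finitely generated over $R[\Xi]$.
This completes the proof of Theorem \ref{thm:main}.

\section{Application to Frobenius kernels}
\subsection{}
We prove Theorem \ref{thm:B}.
The argument is the usual one for finite groups (compare \cite{Lau}, \cite{BIKP}).

The torsion subgroup of $H^*(\Gu,\CO)$ is an ideal.
By Theorem \ref{thm:A} it is finitely generated, and (i) follows.

\subsection{}
Set $\pi=\zeta-1$.
The injectivity in (ii) follows from the long exact sequence attached to
$0\to\CO\xrightarrow{\pi}\CO\to\BF_p\to0$.
By (i) we can choose $a\geqq1$ such that $\pi^a$ annihilates all $\pi$-power torsion in $H^*(\Gu,\CO)$.

Let $x\in H^*(G_r,\BF_p)$ be homogeneous.
If its degree is odd, then $x^2=0$.
Assume that its degree is even.
For each $s\geqq1$, the obstruction to lifting a class from $\CO/\pi^s$ to $\CO/\pi^{s+1}$ is a derivation
\[
H^*(\Gu,\CO/\pi^s)\longrightarrow H^{*+1}(\Gu,\BF_p).
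\]
It vanishes on $p$-th powers of classes of even degree.
By induction $x^{p^a}$ lifts to a class $\tilde x\in H^*(\Gu,\CO/\pi^{a+1})$.

Let $\delta_s:H^*(\Gu,\CO/\pi^s)\to H^{*+1}(\Gu,\CO)$ be the connecting homomorphism.
Its image consists of $\pi$-power torsion.
Hence
\[
\delta_1(x^{p^a})=\pi^a\delta_{a+1}(\tilde x)=0,
\]
and $x^{p^a}$ lifts to $H^*(\Gu,\CO)$.
This proves (ii).

\end{document}
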